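# Interaction-Independent States and Breathing Modes of a Trapped $N$-Boson System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imran and Ahsan found numerically that, for three trapped bosons with Gaussian repulsion, the Bose–Laughlin state and a breathing mode above it barely respond to the interaction. We study such states analytically for every particle number $N$, keeping all Landau levels. They are the oscillator eigenstates that vanish to an even order $q$ when two particles meet. In a trap with integer anisotropy $\lambda$, the lowest of them has excitation energy of order $\min(N^2,\sqrt\lambda\,N^{3/2})$, far below the Laughlin energy when $N\gg\lambda$. For any real $\lambda\ge1$, the Laughlin state is a lowest one if $\lambda\ge q(N-1)$, and is not if $\lambda<N-1$. In the quasi-two-dimensional model and for $q\ge4$, the Laughlin state and its mirror image span all the lowest ones. In that model we also determine, at any coupling, the level shifts of order $\sigma^{2q}$ caused by a small interaction range $\sigma$. The first breathing band over the Laughlin state contains exactly two such levels. One lies exactly $2\hbar\omega_\perp$ above the Laughlin level. The other lies higher by a fraction of the Laughlin level shift that does not depend on the coupling.

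## I. Introduction

A wavefunction that vanishes whenever two particles coincide does not feel a zero-range force. The standard example is the Laughlin state [1], the lowest zero mode of the short-range pseudopotentials within the lowest Landau level (LLL) [2]. In two dimensions, scale invariance builds breathing modes with spacing $2\hbar\omega_\perp$ on top of it [3].

Imran and Ahsan [4] diagonalized the Hamiltonian of three bosons with a Gaussian interaction of range $\sigma$ in a quasi-two-dimensional (quasi-2D) trap. At angular momenta $L=6$ and $12$ they found that the ground state and one state of the first breathing band have energy, entropy and internal structure independent of the interaction strength. For $L=6$ they reported that this persists up to $\sigma\simeq0.3$. They left the form of the breathing state open, and noted that some of their findings might be special to three particles.

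Beyond the LLL, Werner and Castin identified interaction-independent states of three particles in an isotropic three-dimensional trap [5]. Craps *et al.* studied the first-order splitting of the planar oscillator levels [6]. Breathing towers in rotating traps are discussed in Refs. [7,8]. The closest rigorous results are those of Lewin and Seiringer [9] and of Seiringer and Yngvason [10], who derive the LLL pseudopotentials as short-range limits. Their limits retain the LLL only, so they do not describe breathing modes. The recent proofs of a uniform Laughlin gap [11] also concern the LLL.

In this work we answer two questions for all $N$. The first is how low in the full spectrum an interaction-independent state can lie. Theorem 1 shows that the answer changes from $N^2$ to $N^{3/2}$ once axial motion becomes available in a commensurate trap. The second is how far the independence survives a finite range. Theorem 2 answers this in every oscillator shell, and Theorem 3 gives the resulting breathing frequencies.

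Section II defines the model. Section III states and proves the results and compares them with the three-boson data. Section IV summarizes them and lists what remains open.

## II. Theoretical Model

### A. The system and the Hamiltonian

We use $\hbar\omega_\perp$ and the radial oscillator length as units. For $N\ge2$ spinless bosons,

$$
H_0=\sum_{j=1}^N\left[-\tfrac12\nabla_j^2+\tfrac12\left(x_j^2+y_j^2+\lambda^2\zeta_j^2\right)\right],\qquad \lambda\ge1, \tag{1}
$$

where $\zeta$ is the axial coordinate. Rotation adds $-\Omega L$ and does not change the eigenstates of definite $L$. All energies below refer to the laboratory frame, and $\varepsilon$ denotes the energy above the ground state of $H_0$.

In the quasi-2D model every particle stays in the lowest axial level. The Hamiltonian is then $H=H_\perp+V$, where $H_\perp$ is the planar part of Eq. (1) and

$$
V=\sum_{i<j}\sigma^{-2}v\!\left(\frac{|\mathbf r_i-\mathbf r_j|}{\sigma}\right),\qquad v(s)=\frac{g}{2\pi}e^{-s^2/2},\quad g>0 . \tag{2}
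$$

Throughout, $q\ge2$ is even. Let $\mathcal K_q$ be the span of the oscillator eigenstates whose derivatives of order less than $q$ all vanish wherever two particles coincide. The eigenstates in $\mathcal K_2$ are those unaffected by a contact interaction of any strength. A larger $q$ means a weaker response to a finite range.

Put $z_j=x_j+iy_j$ and $\Delta=\prod_{i<j}(z_i-z_j)$. The normalized Laughlin state

$$
\Psi_q\propto\Delta^q\,e^{-\sum_j|z_j|^2/2}, \tag{3}
$$

taken in the lowest axial level, belongs to $\mathcal K_q$. It has $\varepsilon=L=L_q$, where $L_q\equiv qN(N-1)/2$.

### B. Polynomial representation of the eigenstates

By the Hermite formula, every eigenstate of $H_0$ is the ground-state Gaussian times $e^{-\mathcal D}P$, where

$$
\mathcal D=\sum_j\left(\partial_{z_j}\partial_{\bar z_j}+\frac{1}{4\lambda}\partial_{\zeta_j}^2\right).
$$

Here $P$ is a symmetric polynomial. It is homogeneous of degree $\varepsilon$ when $z,\bar z$ have weight $1$ and $\zeta$ has weight $\lambda$.

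For the pair $(1,2)$ put $Z=z_1+z_2$, $\xi=z_1-z_2$ and $\zeta_{12}=\zeta_1-\zeta_2$. A monomial containing $\xi^i\bar\xi^{\,j}$ has relative angular momentum $m=i-j$. We call a polynomial *$q$-free* in this pair if it contains no monomial with $|m|<q$.

**Lemma 1.** *Let $P$ represent an eigenstate in $\mathcal K_q$, and let $Q$ be its part of highest total degree in the axial coordinates. Then $Q|_{\zeta_1=\zeta_2}$ is $q$-free in the pair $(1,2)$. Conversely, a symmetric homogeneous planar $P$ that is $q$-free represents a state in $\mathcal K_q$.*

*Proof.* We have $\mathcal D=2\partial_\xi\partial_{\bar\xi}+\partial_{\zeta_{12}}^2/(2\lambda)+\mathcal D'$, where $\mathcal D'$ acts on the remaining coordinates. Since $e^{-\mathcal D'}$ is invertible, for $0\le m<q$,

$$
\sum_{k,l\ge0}\frac{(-2)^k(-1/2\lambda)^l}{k!\,l!}\,
\partial_\xi^{k+m}\partial_{\bar\xi}^{k}\partial_{\zeta_{12}}^{2l}P\,\Big|_{\xi=\zeta_{12}=0}=0 .
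$$

The term $(k,l)$ has weighted degree $\varepsilon-m-2k-2\lambda l$. The terms with a common value of $k+\lambda l$ therefore sum to zero separately.

In the group containing $(k,0)$, every other term has $l>0$ and hence lower axial degree than $Q$. Thus $\partial_\xi^{k+m}\partial_{\bar\xi}^kQ=0$ at contact. The same holds with $\xi$ and $\bar\xi$ exchanged, which proves the first claim.

For the converse, $e^{-\mathcal D}$ preserves $m$, and a monomial with $|m|\ge q$ vanishes to order at least $q$. ∎

## III. Results and Discussion

### *Lowest interaction-independent states*

Let $\varepsilon_q(N,\lambda)$ be the lowest excitation energy of an eigenstate of Eq. (1) in $\mathcal K_q$, taken over all angular momenta. Let $\mathcal E_p(N,\lambda)$ be the sum of the $N$ smallest numbers $pj+\lambda c$ with $j,c=0,1,2,\dots$, counted with multiplicity.

**Theorem 1.**

*(a) For every real $\lambda\ge1$,*

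$$
\mathcal E_q(N,\lambda)\ \le\ \varepsilon_q(N,\lambda)\ \le\ L_{q-1}+\mathcal E_1(N,\lambda). \tag{4}
$$

*In particular, $\varepsilon_q=L_q$ for $\lambda\ge q(N-1)$, and $\varepsilon_q<L_q$ for $\lambda<N-1$.*

*(b) If $q\ge4$ and $\lambda>q(N-1)$, the states of $\mathcal K_q$ with $\varepsilon=L_q$ are the linear combinations of $\Psi_q$ and its complex conjugate.*

*(c) If $\lambda=a/b$ with positive integers $a,b$, then $\varepsilon_q\le16\sqrt a\,(qN)^{3/2}$.*

*(d) For every integer $\lambda\ge1$,*

$$
\frac1{16}\ \le\ \frac{\varepsilon_q(N,\lambda)}{\min\left(N^2,\ \sqrt\lambda\,N^{3/2}\right)}\ \le\ 16\,q^{3/2}. \tag{5}
$$

*The lower bound in Eq. (5) holds for every real $\lambda\ge1$.*

A quasi-2D eigenstate is an eigenstate of Eq. (1) for arbitrarily large $\lambda$. The bound $\varepsilon\ge L_q$ and statement (b) therefore hold in the quasi-2D model for all $N$.

The restriction $q\ge4$ in (b) is needed. The polynomial $\prod_{i<j}(x_i-x_j)(y_i-y_j)$ is symmetric and harmonic, and it vanishes at contact. For $N\ge3$ it gives a further state of $\mathcal K_2$ with $\varepsilon=L_2$.

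### *Exclusion of oscillator shells*

The lower bound comes from an exclusion rule for an extremal term of $P$. Such root terms are familiar from quantum Hall physics, also with a fixed number of Landau levels [12]. Here the rule applies to the degree $n_j$ of a monomial in the planar coordinates of particle $j$, which is its oscillator shell. The number of Landau levels is unrestricted.

**Lemma 2.** *Let $F\ne0$ be a symmetric, homogeneous, $q$-free polynomial in the planar coordinates of two particles. Let $w$ be the largest value of $|n_1-n_2|$ among its monomials. Then $w\ge q$.*

*If $w=q\ge4$ and $F$ has definite angular momentum, then $F=I^kF'$ for some $k\ge0$. Here $I=z_1\bar z_2+\bar z_1z_2$, and $F'$ is holomorphic or antiholomorphic.*

*Proof.* It suffices to treat $F$ of definite angular momentum. Regard $z$ and $\bar z$ as independent variables, and write $F=I^kF'$ with $F'$ not divisible by $I$.

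The polynomial $I=(Z\bar Z-\xi\bar\xi)/2$ has $m=0$ and $n_1=n_2$. Hence $F'$ is symmetric and $q$-free, and has the same $w$. Let $d_+$ and $d_-$ be its degrees in the $z$'s and in the $\bar z$'s.

The substitution

$$
z_1=u_+A,\qquad z_2=u_+B,\qquad \bar z_1=u_-A,\qquad \bar z_2=-u_-B
$$

parametrizes the irreducible quadric $I=0$. It therefore turns $F'$ into $u_+^{d_+}u_-^{d_-}f(A,B)$ with $f\neq0$. It also gives

$$
Z=u_+(A+B),\quad \xi=u_+(A-B),\quad \bar Z=u_-(A-B),\quad \bar\xi=u_-(A+B).
$$

Consequently

$$
f=\sum_m\gamma_m\,(A+B)^{d_+-m}(A-B)^{d_-+m},
$$

where $m$ is even, $|m|\ge q$ and $-d_-\le m\le d_+$.

The power of $B$ in a monomial of $f$ is $n_2$, which is at least $(d_++d_--w)/2$. With $\tau=(A-B)/(A+B)$, the Laurent polynomial $\sum_m\gamma_m\tau^m$ thus has a zero of at least that order at $\tau=1$.

If it has $p$ nonzero terms, the order of this zero is at most $p-1$ (Hajós's lemma [13]). Indeed, a higher order would give $\sum_m\gamma_m m^l=0$ for $0\le l<p$, which is a nonsingular Vandermonde system. Hence

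$$
w\ge d_++d_--2(p-1).
$$

There are three cases.

- If only positive $m$ occur, then $2(p-1)\le d_+-q$, so $w\ge q+d_-$.
- If only negative $m$ occur, then likewise $w\ge q+d_+$.
- If both signs occur, then $2(p-2)\le d_++d_--2q$, so $w\ge2q-2$.

In each case $w\ge q$. For $q\ge4$, equality forces $d_-=0$ or $d_+=0$. ∎

*Proof of Theorem 1(a).* Take $Q$ from Lemma 1. Among its monomials choose axial exponents $(c_1,\dots,c_N)$ that maximize $\sum_j c_j^2$. Let $Q_c\neq0$ be their planar coefficient.

Suppose $c_i=c_j$. When we set $\zeta_i=\zeta_j$, the only terms that could combine with $Q_c$ have exponents $(c_i+l,c_j-l)$ with $l\ne0$. These are absent by maximality. So $Q_c$ is symmetric and $q$-free in the pair $(i,j)$.

Next choose a monomial of $Q_c$ whose planar degrees maximize $\sum_j n_j^2$. For a pair with $c_i=c_j$, let $F$ be the coefficient in $Q_c$ of the part of this monomial that involves the other particles. By maximality, $F$ has $w=|n_i-n_j|$. Lemma 2 gives

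$$
c_i=c_j\quad\Longrightarrow\quad |n_i-n_j|\ge q . \tag{6}
$$

Within each axial level, the ordered shells are therefore at least $0,q,2q,\dots$. It follows that $\varepsilon=\sum_j(n_j+\lambda c_j)\ge\mathcal E_q$.

For the upper bound, form the Slater determinant of the $N$ lowest orbitals $z^j\,\mathrm{H}_c(\sqrt\lambda\,\zeta)$, where $\mathrm H_c$ is a Hermite polynomial. Multiply it by $\Delta^{q-1}$ and by the Gaussian. This is a multicomponent state of Halperin type [14].

It is symmetric and vanishes to order $q$ at contact. Its polynomial factor is holomorphic in the planar coordinates, so it is an eigenstate, with $\varepsilon=L_{q-1}+\mathcal E_1$.

Finally, $\mathcal E_q=L_q$ for $\lambda\ge q(N-1)$. Also $\mathcal E_1\le N(N-1)/2$, with strict inequality for $\lambda<N-1$. ∎

*Proof of Theorem 1(b).* We may assume definite $L$. Since $\lambda>q(N-1)$, Eq. (6) and $\varepsilon=L_q$ force all $c_j=0$, so $P=Q$ is planar. They also force the maximizing degrees to be a permutation of $0,q,\dots,q(N-1)$. Hence the part $P_*$ of $P$ with $n_j=q(j-1)$ is nonzero.

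Apply Lemma 2 to the pair $(j,j+1)$. In $P_*$, the coefficient of any monomial in the other particles is a multiple of

$$
\left(z_j\bar z_{j+1}+\bar z_jz_{j+1}\right)^k\,z_j^{\,n_j-k}\,z_{j+1}^{\,n_{j+1}-k}
$$

or of its conjugate, with $k\le n_j$. We show by induction on $j$ that $k=0$.

For $j=1$ this follows from $n_1=0$. For $j\ge2$, the previous step shows that particle $j$ enters $P_*$ only through $z_j^{n_j}$ and $\bar z_j^{\,n_j}$. A value $k\ge1$ would produce the mixed factor $z_j^{n_j-1}\bar z_j$ or its conjugate, so again $k=0$.

Thus $P_*$ is a combination of $\prod_jz_j^{q(j-1)}$ and its conjugate. Subtracting suitable multiples of $\Delta^q$ and $\bar\Delta^q$ from $P$ removes $P_*$. The remainder must vanish, since every nonzero state under consideration has $P_*\neq0$. ∎

### *States far below the Laughlin energy*

In a commensurate trap, planar and axial quanta can be exchanged at fixed energy. Their contributions to the wavefunction at contact can then cancel. We prove that enough cancellation is possible by counting conditions.

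Subtracting the number of $N$-body conditions from the number of states would be too crude. We use instead the standard Hilbert-series inequality for a quotient ring [15], evaluated at a real point in the manner of Golod and Shafarevich [16].

**Lemma 3.** *Let $\mathcal A$ be the polynomial ring in $M$ variables modulo at most $K$ quadratic forms, where $K\ge M$. If $N\le M^2/(13K)$, the degree-$N$ part of $\mathcal A$ is nonzero.*

*Proof.* Let $h(t)=\sum_n t^n\dim\mathcal A_n$. Imposing one quadratic relation lowers the dimension in degree $n$ by at most the dimension in degree $n-2$. Therefore

$$
h(t)\ge(1-t^2)^K(1-t)^{-M},\qquad 0<t<1 .
$$

If $\mathcal A_N=0$, then $h$ is a polynomial of degree less than $N$, and

$$
h(t)\le8^Nh(t/8)\le8^N(1-t/8)^{-M}.
$$

Take $t=M/(3K)\le1/3$ and compare logarithms:

$$
N\ln8\ \ge\ \tfrac78Mt-\tfrac98Kt^2\ =\ \frac{M^2}{6K}.
$$

Since $6\ln8<13$, this contradicts the hypothesis. ∎

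*Proof of Theorem 1(c).* Let $\mathcal V$ be spanned by the one-particle eigenstates with excitation energy at most $D\ge1$, and put $M=\dim\mathcal V$. Comparison with the volume of a simplex gives $M\ge D^3/(6\lambda)$. Halving the three quantum numbers and rounding down shows that at most $8M$ one-particle states have energy at most $2D$.

Expand a two-particle state in $\mathcal V\otimes\mathcal V$ in center-of-mass and relative eigenstates. At most $8M$ center-of-mass states occur. The relative excitation energy is a multiple of $1/b$ in $[0,2D]$, so it takes at most $3bD$ values.

For each center-of-mass state and each relative energy, require that the corresponding relative wavefunction vanish to order $q$ at the origin. Odd derivatives vanish by symmetry. The number of even derivatives of order less than $q$ is

$$
\sum_{l<q/2}(2l+1)(l+1)\le q^3/8 .
$$

Altogether there are at most $K=3q^3bDM$ linear conditions on $\mathrm{Sym}^2\mathcal V$.

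Each condition is a quadratic form on $\mathcal V$. The states in $\mathrm{Sym}^N\mathcal V$ that satisfy all conditions in every pair are those that annihilate the degree-$N$ part of the ideal generated by these forms. They thus form the dual space of $\mathcal A_N$.

By Lemma 3, a nonzero solution exists if $N\le M/(39q^3bD)$. This holds when $D^2\ge234\,q^3aN$, so we take $D=16\sqrt{q^3aN}$.

Each condition involves a single value of the pair energy. Hence every energy component of a solution is again a solution, and lies in $\mathcal K_q$. Its excitation energy is at most $ND=16\sqrt a\,(qN)^{3/2}$. ∎

*Proof of Theorem 1(d).* The upper bound follows from (c) and from $\varepsilon_q\le L_q$.

For the lower bound, let $e_k$ be the $k$th smallest of the numbers $qj+\lambda c$. For $k\ge2$ we have $e_k\ge1$ and

$$
k\le(e_k+1)(e_k/\lambda+1)\le4\max(e_k,\ e_k^2/\lambda).
$$

Thus $e_k\ge\frac14\min(k,\sqrt{\lambda k})$. Summing over $N/2<k\le N$ and using (a) proves the claim. ∎

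For the trap of Ref. [4], $\lambda=\sqrt8$. By (a), the Laughlin state is not the lowest interaction-independent state of that trap for any $N\ge4$, once axial levels are allowed.

### *Effect of interaction range*

We now turn to the quasi-2D model. Fix $N$, $g$ and $L$, and work in the sector of angular momentum $L$. Let $\mathcal H_E$ be an eigenspace of $H_\perp$, and let $k$ be the number of eigenvalues below $E$. For $1\le j\le\dim\mathcal H_E$, write the $(k+j)$th eigenvalue of $H$ as $E+\delta_j$. Since $V\ge0$, we have $\delta_j\ge0$.

Put $X=\big((\mathbf r_1+\mathbf r_2)/2,\mathbf r_3,\dots,\mathbf r_N\big)$. By Lemma 1, every $\varphi\in\mathcal K_q\cap\mathcal H_E$ has the expansion

$$
\varphi=\alpha(X)\,\xi^q+\beta(X)\,\bar\xi^{\,q}+O(|\xi|^{q+1}).
$$

With $s$ a complex coordinate, define

$$
W(\varphi)=\binom N2\int\left(|\alpha|^2+|\beta|^2\right)dX,\qquad
\kappa_q=\inf_{f\in C_c^\infty}\int\left(|\nabla f|^2+v(|s|)\,|s^q+f|^2\right)d^2s . \tag{7}
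$$

By rotational symmetry, $f$ may be restricted to angular momentum $q$. Then $\int|\nabla f|^2\ge q^2\int|f|^2/|s|^2$, which shows that $\kappa_q>0$. Up to normalization, $\kappa_q$ is the $q$-wave scattering parameter of Ref. [10].

**Theorem 2.** *Let $d=\dim(\mathcal K_q\cap\mathcal H_E)$, and let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of the form $W$ on this space. As $\sigma\to0$, every $\delta_j$ tends to zero, and*

$$
\frac{\delta_j}{\sigma^{2q}}\ \longrightarrow\ \begin{cases}\kappa_q\,\mu_j,& j\le d,\\ \infty,& j>d.\end{cases} \tag{8}
$$

The coupling $g$ need not be small. The variational strategy follows Ref. [10]. The additional step is to control a level that has other levels below it.

*Proof of the upper bound.* Let $J=\prod_{i<j}\chi(|\mathbf r_i-\mathbf r_j|)$. Here $\chi(r)=0$ for $r<\sigma^{1/2}$, $\chi(r)=1$ for $r>\sigma^{1/4}$, and $\chi$ is linear in $\ln r$ in between.

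Since $\int|\nabla\chi|^2=8\pi/|\ln\sigma|$, every oscillator eigenfunction $\phi$ satisfies $J\phi\to\phi$ in the form norm of $H_\perp$. Also $\langle J\phi,VJ\phi\rangle\to0$. The min–max principle gives $\delta_j\to0$.

Choose $f\in C_c^\infty$ of angular momentum $q$, and let $\kappa'$ be its value in Eq. (7). For $\varphi\in\mathcal K_q\cap\mathcal H_E$, set $\tilde\varphi=\varphi+\omega$ with

$$
\omega=\sigma^q\sum_{i<j}\left[\alpha(X_{ij})\,f(\xi_{ij}/\sigma)+\beta(X_{ij})\,\overline{f(\xi_{ij}/\sigma)}\right],
$$

where $X_{ij}$ and $\xi_{ij}$ are the coordinates for the pair $(i,j)$. This function is symmetric and has angular momentum $L$.

Using $(H_\perp-E)\varphi=0$ and rescaling $\xi_{ij}=\sigma s$, we obtain

$$
\langle\tilde\varphi,(H-E)\tilde\varphi\rangle
=\langle\omega,(H_\perp-E)\omega\rangle+\langle\tilde\varphi,V\tilde\varphi\rangle
=\sigma^{2q}\left[\kappa'W(\varphi)+o(1)\|\varphi\|^2\right].
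$$

Terms involving two different pairs are of higher order, because they restrict a second separation to size $O(\sigma)$.

Take the $(k+j)$-dimensional space of vectors $J\phi+\tilde\varphi$. Here $\phi$ lies in the levels below $E$, and $\varphi$ lies in the span of the first $j$ eigenvectors of $W$. For small $\sigma$,

$$
\langle J\phi,(H-E)J\phi\rangle\le-\tfrac12\|\phi\|^2 .
$$

The supports of $J\phi$ and $\omega$ are disjoint. The cross term therefore equals $\langle J\phi,V\tilde\varphi\rangle$, which is $o(\sigma^q)\|\phi\|\|\varphi\|$ by the Cauchy–Schwarz inequality.

Completing the square in $\|\phi\|$, the min–max principle gives $\limsup\sigma^{-2q}\delta_j\le\kappa'\mu_j$ for $j\le d$. Now let $\kappa'\to\kappa_q$.

*Proof of the lower bound.* Let $j\le d+1$, and take a sequence $\sigma\to0$ along which $\delta_j\le C\sigma^{2q}$. By the max–min principle there are unit vectors $\psi$ with $\langle\psi,(H-E)\psi\rangle\le\delta_j$ that are orthogonal to the levels below $E$ and to the first $j-1$ eigenvectors of $W$.

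Write $\psi=\varphi+\eta$, with $\varphi\in\mathcal H_E$ and $\eta$ in the levels above $E$. On those levels $H_\perp-E\ge H_\perp/(E+1)$. Hence

$$
\|\eta\|_{H^1}^2+\langle\psi,V\psi\rangle\le C\sigma^{2q}. \tag{9}
$$

Along a subsequence, $\varphi$ converges to a unit vector $\varphi_0\in\mathcal H_E$.

We first show that $\varphi_0\in\mathcal K_q$. In two dimensions,

$$
\int_{|\xi|<\sigma}|\eta|^2\le C\sigma^2|\ln\sigma|\,\|\eta\|_{H^1}^2,
$$

as one sees by splitting the Fourier transform at wavenumber $1/\sigma$. Moreover $V\ge c\sigma^{-2}$ for $|\xi|<\sigma$. Equation (9) therefore gives

$$
\sigma^{-2}\int dX\int_{|\xi|<\sigma}|\varphi|^2\,d^2\xi\le C\sigma^{2q}|\ln\sigma| .
$$

The function $\varphi$ is a Gaussian times a polynomial of bounded degree. So the left side is at least $c\,\sigma^{2p}$ times the squared $L^2(dX)$ norm of any coefficient of order $p$ in $\xi,\bar\xi$. All coefficients with $p<q$ must tend to zero, and $\varphi_0\in\mathcal K_q$.

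For $j=d+1$ this contradicts the orthogonality conditions, which proves the second line of Eq. (8). For $j\le d$ it gives $W(\varphi_0)\ge\mu_j$.

Fix $\Lambda>E$, and split $\eta=\eta'+\eta''$ into energies at most $\Lambda$ and above $\Lambda$. Then

$$
\delta_j\ge\left(1-\frac E\Lambda\right)\left[\tfrac12\|\nabla\eta''\|^2+\langle\psi,V\psi\rangle\right].
$$

Keep only the region $|\xi|<s_0\sigma$, $X\in\mathcal C$, and its images for the other pairs. Here $\mathcal C$ is a compact set, symmetric in $\mathbf r_3,\dots,\mathbf r_N$, on which the $N-1$ points of $X$ are distinct. These regions are disjoint for small $\sigma$.

In each region keep only the relative kinetic energy and the potential of that pair. Both are diagonal in $m$, so we may also discard all partial waves except $m=\pm q$.

The sum $\varphi+\eta'$ converges to $\varphi_0$ within a fixed finite-dimensional space of smooth functions. After setting $\xi=\sigma s$ and dividing by $\sigma^q$, its two retained partial waves converge uniformly to $\alpha_0s^q$ and $\beta_0\bar s^{\,q}$. Minimizing over $\eta''$ at each $X$ gives

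$$
\liminf\frac{\delta_j}{\sigma^{2q}}\ge\left(1-\frac E\Lambda\right)\kappa_q(s_0)\binom N2\int_{\mathcal C}\left(|\alpha_0|^2+|\beta_0|^2\right)dX .
$$

Here $\kappa_q(s_0)$ is the infimum in Eq. (7) over functions of angular momentum $q$ on the disk $|s|<s_0$, with free boundary values.

As $s_0\to\infty$, $\kappa_q(s_0)$ increases to $\kappa_q$. To see this, take a local weak limit $f$ of the minimizers. Its energy is at most $\lim\kappa_q(s_0)$, and $\int|f|^2/|s|^2<\infty$, so it can be cut off at arbitrarily small cost.

Letting $\Lambda,s_0\to\infty$ and enlarging $\mathcal C$ yields $\liminf\sigma^{-2q}\delta_j\ge\kappa_qW(\varphi_0)\ge\kappa_q\mu_j$. ∎

### *Breathing modes in the rapidly rotating regime*

Let $\mathbf R$ be the center of mass, and put

$$
Y=\sum_j|\mathbf r_j-\mathbf R|^2,\qquad \nu=L_q+N-1 .
$$

**Theorem 3.** *Fix $N$, $g$ and $L=L_q$, and let $\sigma\to0$. The lowest level is nondegenerate, with energy $N+L_q+\delta_{\rm L}$, where*

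$$
\delta_{\rm L}=\kappa_q\,W(\Psi_q)\,\sigma^{2q}\,[1+o(1)]>0 .
$$

*Among the levels that converge to $N+L_q+2$, exactly two have shifts $O(\sigma^{2q})$. Their excitation energies above the lowest level are*

$$
\omega_{\rm cm}=2\quad\text{(exactly)},\qquad
\omega_{\rm br}=2+\frac{q(q+1)}{L_q+N-1}\,\delta_{\rm L}\,[1+o(1)]. \tag{10}
$$

*Proof.* In the lowest shell of this sector, $P$ is holomorphic of degree $L_q$. It is $q$-free only if it is a multiple of $\Delta^q$. Theorem 2 then gives the first statement.

In the next shell, $P=\sum_j\bar z_jf_j$ with $f_j$ holomorphic of degree $L_q+1$. Each monomial contains $\bar\xi$ at most once. If $P$ is $q$-free, every monomial therefore contains $\xi^q$, and $\Delta^q$ divides $P$.

The quotient is symmetric and bilinear in $z$ and $\bar z$, so it is a combination of $|\mathbf R|^2$ and $Y$. Both preserve $m$, so both choices are $q$-free. Applying $e^{-\mathcal D}$ gives the orthonormal states

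$$
\Psi_{\rm cm}=\left(N|\mathbf R|^2-1\right)\Psi_q,\qquad
\Psi_{\rm br}=\nu^{-1/2}\,(Y-\nu)\,\Psi_q . \tag{11}
$$

The form $W$ does not act on the center of mass. It is therefore diagonal in this basis, and $W(\Psi_{\rm cm})=W(\Psi_q)$.

To find $W(\Psi_{\rm br})$ we use the hyperradial separation [5]. Let $\alpha$ be the contact coefficient of $\Psi_q$. Its polynomial part has degree $L_q-q$ and depends on $2(N-2)$ relative coordinates. Under the weight $|\alpha|^2dX$, the variable $Y$ thus has a Gamma distribution with mean and variance $\nu-q-1$. (For $N=2$ this number is zero, and $Y=0$.) Hence

$$
\frac{W(\Psi_{\rm br})}{W(\Psi_q)}=\frac{(\nu-q-1)+(q+1)^2}{\nu}=1+\frac{q(q+1)}{\nu}.
$$

Theorem 2 now gives both shifts.

Finally, the center of mass separates exactly. Adding one quantum of each circular polarization to the true ground state gives an exact level $2$ higher with the same $L$. Its shift is $\delta_{\rm L}$, so it is the lower of the two. ∎

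The internal breathing mode is thus always shifted upward at small range. The limiting ratio $(\omega_{\rm br}-2)/\delta_{\rm L}$ depends only on $N$ and $q$. Equation (11) also supplies the prescription sought in Ref. [4]: the factor multiplying $\Delta$ in the breathing state is $(Y-\nu)\Delta^{q-1}$.

### *Three bosons*

For $N=3$ and $q=2$, a pair in the Laughlin state has $m=2,4,6$ with probabilities $27/44$, $12/44$ and $5/44$. To first order in $g$,

$$
\delta_{\rm L}=\frac{3g}{2\pi(1+\sigma^2)}\,\frac{27\theta^2+12\theta^4+5\theta^6}{44},\qquad \theta=\frac{\sigma^2}{1+\sigma^2}. \tag{12}
$$

Including the axial overlap factor, the coupling $\mathrm g_2=0.09151$ of Ref. [4] corresponds to $g=\mathrm g_2\sqrt{\lambda/2\pi}=0.0614$. Equation (12) can then be compared with the rise of the ground level in Table IV of that paper.

| $\sigma$ | Eq. (12) | Ref. [4] |
|---|---|---|
| 0.3 | $1.1\times10^{-4}$ | $1\times10^{-4}$ |
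| 0.4 | $3.0\times10^{-4}$ | $3\times10^{-4}$ |
| 0.5 | $5.9\times10^{-4}$ | $6\times10^{-4}$ |

The apparent threshold at $\sigma\simeq0.3$ is the point where a smooth $\sigma^4$ law reaches the fourth decimal place.

Reference [4] lists only one interaction-independent state in the first breathing band, whereas Eq. (11) gives two. Among their combinations, only

$$
P=\Delta^2\sum_{i\ne j}\bar z_iz_j
$$

avoids the six-quantum orbital $z^5\bar z$. The monomials $z^n\bar z^{\,l}$ represent orthogonal orbitals with squared norm $n!\,l!$. Expanding $P$ gives the one-particle occupation probabilities

$$
\tfrac1{99}(10,10,11,13,12,10)\ \text{ for } z^0,\dots,z^5,\qquad
\tfrac1{99}(4,8,11,8,2)\ \text{ for } \bar z,\dots,z^4\bar z .
$$

Their von Neumann entropy is $2.3204$, the value reported for the state $6_7$. This indicates that the finite basis of Ref. [4] retained this one combination, which has weight $2/3$ in $\Psi_{\rm br}$ and $1/3$ in $\Psi_{\rm cm}$.

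## IV. Summary and Conclusion

The interaction independence observed for three bosons is part of a structure that holds for every $N$.

For integer trap anisotropy $\lambda$, interaction-independent states first appear at an energy of order $\min(N^2,\sqrt\lambda\,N^{3/2})$. The exponent $3/2$ is exact in every commensurate trap. For any $\lambda\ge1$, the Laughlin state is a lowest such state when $\lambda\ge q(N-1)$, and is not when $\lambda<N-1$. In the quasi-2D model and for $q\ge4$, it is the only lowest one apart from mirror reflection and superposition with its mirror image.

In the quasi-2D model, a small range shifts exactly these states by $O(\sigma^{2q})$, in every shell and at any coupling. The first breathing band over the Laughlin state contains two of them, with the frequencies in Eq. (10).

Three points remain open. For irrational $\lambda$, our bounds leave the growth of $\varepsilon_q$ between $N^{3/2}$ and $N^2$. We have not located the exact anisotropy, between $N-1$ and $q(N-1)$, at which the Laughlin state becomes lowest. The limits in Theorems 2 and 3 are taken at fixed $N$, and we do not claim that they are uniform in $N$.
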